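\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{thea}{Theorem A}
\newtheorem*{theob}{Theorem B}

\newcommand{\R}{\mathbb{R}}

\title[Sharp constant in the exterior Dirichlet problem]{A short proof of
existence and nonexistence in the exterior Dirichlet problem for the
Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu proved that the exterior Dirichlet problem for the Monge-Amp\`ere
equation is solvable exactly when the constant term of the prescribed
asymptotic polynomial is at least a critical value. We give a short proof of
their theorem. One explicit barrier yields the nonexistence, and one
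application of Perron's method yields the existence for the whole range of
constants, the critical one included.
\end{abstract}

\maketitle

\section{Introduction}

By the work of J\"orgens \cite{J}, Calabi \cite{Calabi} and Pogorelov \cite{P},
the only convex classical solutions of $\det(D^2u)=1$ on all of $\R^n$ are
quadratic polynomials. Caffarelli and Li \cite{CL} showed that, for $n\geq3$, a
convex solution defined only outside a bounded set is still asymptotic to a
polynomial $\frac12x'Ax+b\cdot x+c$, with $A$ in
\[
\mathcal A=\{A\in\R^{n\times n}\mid A=A',\ A>0,\ \det A=1\}.
\]
This leads to the problem
\begin{equation}\label{problem}
\begin{cases}
\det(D^2u)=g\quad\text{in }\Omega:=\R^n\setminus\bar D,\\
u=\varphi\quad\text{on }\partial D,\\
u(x)-\left(\frac12x'Ax+b\cdot x+c\right)\to0\quad\text{as }|x|\to\infty,
\end{cases}
\end{equation}
in which, for the moment, $g\equiv1$. As in \cite{CL}, a smooth domain is called
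\emph{strictly convex} if the principal curvatures of its boundary are positive.
The basic assumptions on the data are:
\begin{itemize}
\item[(H)] $n\geq3$, $D\subset\R^n$ is a smooth, bounded, strictly convex domain,
$\varphi\in C^2(\partial D)$, $A\in\mathcal A$ and $b\in\R^n$.
\end{itemize}

\begin{thea}[\cite{CL}]
Assume {\rm(H)} and $g\equiv1$. If $c$ is large enough, \eqref{problem} has
exactly one solution in $C^\infty(\Omega)\cap C^0(\bar\Omega)$.
\end{thea}

The admissible values of $c$ were determined for radial solutions by Chong Wang
and Bao \cite{WB1}, and in general by Li and Lu \cite{LL}. The purpose of this
note is to give a simpler proof of the theorem of Li and Lu. We first fix the
notion of solution.

Let $v$ be locally convex in an open set, let $g$ be positive and continuous
there, and let $\eta$ denote a function which is $C^2$ near a point $x_0$ of the
set. We call $v$ a (viscosity) \emph{subsolution} of $\det(D^2v)=g$ if
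\[
\det(D^2\eta(x_0))\geq g(x_0)\quad\text{whenever $v-\eta$ has a local maximum at }x_0.
\]
At such a point $D^2\eta(x_0)\geq0$, by the convexity of $v$. We call $v$ a
\emph{supersolution} if
\[
\det(D^2\eta(x_0))\leq g(x_0)\quad\text{whenever $v-\eta$ has a local minimum at }x_0
\]
and $D^2\eta(x_0)>0$. A \emph{viscosity solution} has both properties. Solutions
of \eqref{problem} are understood to be continuous on $\bar\Omega$.

\begin{theo}[Li and Lu \cite{LL}]\label{main}
Assume {\rm(H)} and $g\equiv1$. There is a real number
$C_*=C_*(n,D,\varphi,A,b)$ with the following properties. If $c\geq C_*$, then
\eqref{problem} has exactly one viscosity solution, and it belongs to
$C^\infty(\Omega)\cap C^0(\bar\Omega)$. If $c<C_*$, then \eqref{problem} has no
viscosity solution.
\end{theo}

Consider next a right hand side satisfying
\begin{equation}\label{g}
g\in C^0(\R^n),\qquad g>0,\qquad g(x)-1=O(|x|^{-\beta})\ \text{ as }|x|\to\infty
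\end{equation}
for some $\beta>2$. Bao, Li and Zhang extended Theorem A to this setting.

\begin{theob}[\cite{BLZ}]
Assume {\rm(H)} and \eqref{g}, and suppose that
$D^kg=O(|x|^{-\beta-k})$ near infinity for $k=1,2,3$. If $c$ is large enough,
\eqref{problem} has exactly one viscosity solution.
\end{theob}

Li and Lu found the sharp range of $c$ under these assumptions as well. Our
proof covers this result, and does not need the derivatives of $g$.

\begin{theo}\label{perturbation}
Assume {\rm(H)} and \eqref{g}. There is a real number $C_*=C_*(n,D,\varphi,A,b,g)$
such that \eqref{problem} has exactly one viscosity solution if $c\geq C_*$, and
none if $c<C_*$.
\end{theo}

The proof in \cite{LL} starts from Theorems A and B and has three further
stages. Very negative $c$ are excluded by symmetrizing a subsolution and
integrating a differential inequality which holds almost everywhere. The gap
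between two admissible constants is filled by Perron's method, once Alexandrov's
differentiability theorem and the Alexandrov-Bakelman-Pucci inequality have
shown that a convex combination of solutions is a subsolution. A limit of
solutions then gives the endpoint. Cong Wang and Bao \cite{WB2} weakened the
assumptions on $D$ and $\varphi$, following \cite{LL} for the nonexistence. Bao
and Jiang \cite{BJ} treated the $k$-Hessian equations, $2\leq k\leq n-1$, for
solutions smooth up to the boundary. They obtain nonexistence from a capacitary
potential of the linearized operator and the tangential trace of the Hessian on
$\partial D$, and the threshold by interpolation and compactness.

We use none of these results, nor Theorems A and B. Instead we define the
critical constant at the outset. Put
\[
\gamma(v)=\limsup_{|x|\to\infty}\left(v(x)-\tfrac12x'Ax-b\cdot x\right)
\]
and
\begin{equation}\label{Cstar}
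C_*=\inf\{\gamma(v)\mid v\in C^0(\bar\Omega)\text{ is a subsolution in }\Omega,\
v=\varphi\text{ on }\partial D\}.
\end{equation}
Two observations drive the proof. First, each point of $\Omega$ lies on a line
contained in $\Omega$, and because of this every subsolution $v$ lies below
$\gamma(v)$ plus one explicit function, whatever its boundary values. This
gives both $C_*>-\infty$ and the upper barrier for Perron's method. Second, if
$v$ nearly attains the infimum in \eqref{Cstar}, then $v-\epsilon$ competes in
Perron's method for every $c\geq C_*$. So neither interpolation nor a separate
argument at the endpoint is needed.

The other ingredients are known. Radial subsolutions, glued to a subsolution
near $D$, are used in \cite{CL,BLZ}. Our Perron class is that of \cite{WB2}, and
the perturbation argument in Perron's method is Ishii's \cite{I,CIL}. Combining
the linearized inequality with convexity in tangential directions is also the
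principle behind the nonexistence proof of \cite{BJ}. Here it is applied away
from $\partial D$, so it needs no boundary regularity. Smoothness comes, as in
\cite{CL}, from Caffarelli's interior theory.

Section 2 contains the proofs of Theorems \ref{main} and \ref{perturbation}.
In Section 3 we note what the argument gives for nonsmooth $D$. Two routine
facts about viscosity solutions are verified in the Appendix.

\section{Monge-Amp\`ere equation}

Assume (H) and \eqref{g}. Pick $x_*\in D$ and substitute $x=x_*+A^{-1/2}y$. Then
$\frac12x'Ax+b\cdot x$ becomes $\frac12|y|^2$ plus an affine function, which we
subtract from $u$ and $\varphi$. This preserves the hypotheses, $c$ and $C_*$, so
we may suppose that
\[
A=I,\qquad b=0,\qquad 0\in D.
\]
Fix $R$, $p$ and $M>0$ such that
\[
\bar D\subset B_R=B_R(0),\qquad 2<p<\min\{n,\beta\},\qquad
|g-1|\leq M|x|^{-p}\ \text{ in }\Omega.
\]
For $x\in\bar\Omega$, let $\pi(x)$ be the point of $\bar D$ nearest to $x$, and
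let $d(x)=|x-\pi(x)|$. A locally convex function in $\Omega$ is convex on every
convex subset of $\Omega$. Since $\bar D$ is compact and convex,
\begin{equation}\label{half}
\text{each $x\in\Omega$ lies in an open half-space $H$ with }\bar H\subset\Omega.
\end{equation}

We begin with the estimate responsible for nonexistence. Let
\[
\psi(x)=\tfrac12|x|^2+K|x|^{2-p},
\]
where $K$ is so large that $K(p-2)\geq R^p$ and $K(p-2)(n-p)>nM$. The first
condition makes $\psi$ a decreasing function of $|x|$ for $0<|x|\leq R$. The
second gives
\begin{equation}\label{lap}
\Delta\psi=n-K(p-2)(n-p)|x|^{-p}<n\left(1-M|x|^{-p}\right)\leq ng^{1/n}
\quad\text{in }\Omega,
\end{equation}
where we used $g^{1/n}\geq\min\{g,1\}$.

\begin{lemm}\label{upper}
If $v$ is a subsolution in $\Omega$ and $\gamma(v)\leq c$, then $v\leq\psi+c$ in
$\Omega$.
\end{lemm}

\begin{proof}
By \eqref{half}, each $x\in\Omega\cap B_R$ lies on a chord of $B_R$ contained in
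$\Omega$. Convexity on this chord gives $v(x)\leq\max_{\partial B_R}v$. Since
$\psi(x)\geq\psi|_{\partial B_R}$, we get
\[
(v-\psi)(x)\leq\max_{\partial B_R}(v-\psi).
\]
Also $\limsup_{|x|\to\infty}(v-\psi)\leq c$. Hence, if $\sup_\Omega(v-\psi)>c$,
this supremum is attained at a point $x_0$ with $|x_0|\geq R$, which is an
interior point of $\Omega$. There $D^2\psi\geq0$ and $\det(D^2\psi)\geq g$. The
arithmetic-geometric mean inequality gives $\Delta\psi(x_0)\geq ng(x_0)^{1/n}$,
contrary to \eqref{lap}.
\end{proof}

Next we construct the subsolutions that we need.

\begin{lemm}\label{lower}
{\rm(i)} For every $c\in\R$ there is a subsolution $w\in C^0(\bar\Omega)$ such that
$w\leq\varphi$ on $\partial D$ and $w-\frac12|x|^2\to c$ at infinity.

{\rm(ii)} There is a subsolution $v\in C^0(\bar\Omega)$ such that $v=\varphi$ on
$\partial D$ and $\gamma(v)<\infty$.
\end{lemm}

\begin{proof}
For $a\geq nM/(n-p)$ and $r=|x|>0$, let
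\[
w_a(r)=\frac{r^2}{2}-\int_r^\infty s\left((1+as^{-p})^{1/n}-1\right)ds.
\]
The integral converges because $p>2$, and so $w_a-\frac12r^2\to0$ at infinity.
The derivative $w_a'=(r^n+ar^{n-p})^{1/n}$ is positive and increasing. Thus $w_a$
is locally convex, and it is a subsolution in $\Omega$ because
\[
\det(D^2w_a)=w_a''\left(\frac{w_a'}{r}\right)^{n-1}
=1+\frac{a(n-p)}{n}\,r^{-p}\geq g.
\]
Moreover $w_a\leq w_a(R)$ on $\partial D$, and
\begin{equation}\label{limits}
w_a(R)\to-\infty,\qquad w_a(2R)-w_a(R)\to+\infty\qquad\text{as }a\to\infty.
\end{equation}
By the first limit, $w=w_a+c$ satisfies (i) for large $a$.

For (ii), recall that $d$ and $\pi$ are smooth on $\bar\Omega$. The eigenvalues
of $D^2(d+d^2)$ are $2$ and $(1+2d)\kappa_i/(1+d\kappa_i)$, where
$\kappa_1,\dots,\kappa_{n-1}>0$ are the principal curvatures of $\partial D$ at
$\pi(x)$; see \cite[Section 14.6]{GT}. So for a large constant $\Lambda$, the
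function
\[
P=\varphi\circ\pi+\Lambda(d+d^2)
\]
satisfies $D^2P\geq(\sup g)^{1/n}I$ on the compact set
$\bar\Omega\cap\bar B_{2R}$. Thus $P$ is a subsolution in $\Omega\cap B_{2R}$,
and $P=\varphi$ on $\partial D$. The function
$W=w_a-w_a(R)+\min_{\partial D}\varphi$ satisfies $W\leq\varphi$ on $\partial D$.
By \eqref{limits}, $W>P$ on $\partial B_{2R}$ for large $a$. Take
$v=\max\{P,W\}$ in $\bar\Omega\cap B_{2R}$ and $v=W$ outside $B_{2R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturbation}]
Define $C_*$ by \eqref{Cstar}. Lemma \ref{upper} gives
$C_*\geq\max_{\partial D}(\varphi-\psi)$, and Lemma \ref{lower}(ii) gives
$C_*<\infty$. A solution $u$ of \eqref{problem} competes in \eqref{Cstar} and has
$\gamma(u)=c$, so there is no solution when $c<C_*$.

Now let $c\geq C_*$. Let $\mathcal S$ be the set of subsolutions
$v\in C^0(\bar\Omega)$ with $v\leq\varphi$ on $\partial D$ and $\gamma(v)\leq c$,
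and put
\[
u(x)=\sup_{v\in\mathcal S}v(x),\qquad x\in\bar\Omega.
\]

\emph{Behavior at infinity.} Lemmas \ref{lower}(i) and \ref{upper} give
$w\leq u\leq\psi+c$. Hence $u-\frac12|x|^2\to c$ at infinity. Being finite, $u$
is a subsolution in $\Omega$ by Lemma \ref{sup}.

\emph{Boundary values.} If $0<d(x)\leq1$, then $x=(1-d(x))\pi(x)+d(x)y$ with
$d(y)=1$, and the segment $(\pi(x),y]$ lies in $\Omega$. Each $v\in\mathcal S$ is
convex on this segment and satisfies $v(y)\leq\psi(y)+c$. Therefore
\[
u(x)\leq(1-d(x))\,\varphi(\pi(x))+d(x)\max_{\{d=1\}}(\psi+c).
\]
On the other hand, for each $\epsilon>0$, \eqref{Cstar} provides a subsolution
$v\in C^0(\bar\Omega)$ with $v=\varphi$ on $\partial D$ and
$\gamma(v)\leq c+\epsilon$. Then $v-\epsilon\in\mathcal S$, so
$u\geq v-\epsilon$. These two bounds show that $u\in C^0(\bar\Omega)$ and
$u=\varphi$ on $\partial D$. In particular $u\in\mathcal S$.

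\emph{The equation.} Suppose that $u-\eta$ has a local minimum $0$ at
$x_0\in\Omega$, with $D^2\eta(x_0)>0$ and $\det(D^2\eta(x_0))>g(x_0)$. Choose
$\epsilon>0$, and then a ball $B\Subset\Omega$ centered at $x_0$, so small that
$q=\eta-\epsilon|x-x_0|^2$ is a subsolution in $B$ and $q<u$ on $\partial B$. For
small $\delta>0$ we still have $q+\delta<u$ on $\partial B$. Replacing $u$ by
$\max\{u,q+\delta\}$ in $B$ then produces a member of $\mathcal S$ which exceeds
$u$ at $x_0$. This is impossible, so $u$ is a supersolution.

Thus $u$ solves \eqref{problem}. It is the only solution, by Lemma \ref{unique}.
\end{proof}

For the smoothness we use two classical facts about a convex viscosity solution
$u$ of $\det(D^2u)=1$ in an open convex set $H$; see also \cite{F}.
\begin{itemize}
\item[(a)] If $\ell\leq u$ is affine and $\{u=\ell\}$ contains more than one
point, then this set has no extreme point in $H$ \cite[Theorem 1]{C1}.
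\item[(b)] If $u$ is strictly convex, then $u\in C^\infty(H)$ (by \cite{C2} and
Schauder theory).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{perturbation} and \eqref{half}, it remains to show that
the solution $u$ is smooth in each open half-space $H$ with
$\bar H\subset\Omega$. Let $\ell$ be an affine function supporting $u|_H$ at a
point $y\in H$. The convex set $\Sigma=\{x\in\bar H\mid u(x)=\ell(x)\}$ is
compact, because $u$ grows quadratically. So it is the convex hull of its
extreme points. These cannot all lie on the hyperplane $\partial H$, since
$y\in\Sigma$. By (a), $\Sigma\cap H=\{y\}$. Hence $u$ is strictly convex in $H$,
and (b) applies.
\end{proof}

\begin{rema}
For $g\equiv1$, a solution $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ of
\eqref{problem} is automatically locally convex, so the uniqueness and
nonexistence statements cover all classical solutions. Indeed, the signature of
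$D^2u$ is constant on the connected set $\Omega$, and $u(x)-z\cdot x$ has an
interior minimum when $|z|$ is large.
\end{rema}

\section{Further discussions}

The regularity of $D$ and $\varphi$ and the curvature of $\partial D$ were used
only to construct the function $P$ in Lemma \ref{lower}(ii). We therefore have
the following statement. It may be compared with \cite{WB2}, where $\partial D$
is $C^1$ and $\varphi$ is semi-convex along $\partial D$.

\begin{prop}
Let $n\geq3$, let $D$ be any bounded convex domain, and let
$\varphi\in C^0(\partial D)$, $A\in\mathcal A$, $b\in\R^n$. Assume \eqref{g} and
define $C_*$ by \eqref{Cstar}, with $\inf\emptyset=+\infty$. Then $C_*>-\infty$,
and \eqref{problem} has a viscosity solution if and only if $c\geq C_*$. The
solution is unique, and it is smooth in $\Omega$ if $g\equiv1$.

Suppose in addition that, for some $r>0$, each $\xi\in\partial D$ lies on the
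boundary of a ball $B_r(y_\xi)\supset D$, and that $\varphi=\Phi|_{\partial D}$,
where $\Phi+L|x|^2$ is convex on $\R^n$ for some $L$. Then $C_*<\infty$.
\end{prop}

\begin{proof}
The first part is what Section 2 proves without Lemma \ref{lower}(ii). For the
second, let $\rho(x)=\sup_{\xi\in\partial D}(|x-y_\xi|^2-r^2)$. Then $\rho=0$ on
$\partial D$, and $\rho-|x|^2$ is convex. So $P=\Phi+\Lambda\rho$ equals
$\varphi$ on $\partial D$, and $P-(\Lambda-L)|x|^2$ is convex. For large
$\Lambda$ this makes $P$ a subsolution. After the normalization of Section 2,
we glue $P$ to $W$ as in Lemma \ref{lower}(ii).
\end{proof}

\section{Appendix}

For completeness we verify the two standard facts used in Section 2.

\begin{lemm}[cf.\ {\cite[Lemma 4.2]{CIL}}]\label{sup}
If the supremum $u$ of a nonempty family of subsolutions in $\Omega$ is finite
everywhere, then it is a subsolution.
\end{lemm}

\begin{proof}
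The function $u$ is convex in each ball contained in $\Omega$, hence continuous.
Let $u-\eta$ have a local maximum at $x_0$. Adding $|x-x_0|^4$ to $\eta$, we may
assume that it is strict. Take members $v_j$ of the family with
$v_j(x_0)\to u(x_0)$. Since $v_j\leq u$, maximum points $x_j$ of $v_j-\eta$ on a
small closed ball about $x_0$ converge to $x_0$. Now pass to the limit in
$\det(D^2\eta(x_j))\geq g(x_j)$.
\end{proof}

We use the comparison principle in its textbook form: if $u_1,u_2$ are convex
viscosity solutions of $\det(D^2u)=g$ near a closed ball $\bar B$, with $g$
positive and continuous, then
$\max_{\bar B}(u_1-u_2)=\max_{\partial B}(u_1-u_2)$; see
\cite[Proposition 1.7.1 and Theorem 1.4.6]{G}.

\begin{lemm}\label{unique}
Problem \eqref{problem} has at most one viscosity solution.
\end{lemm}

\begin{proof}
Suppose that $u_1,u_2$ are solutions and that $u_1>u_2$ somewhere. As $u_1-u_2$
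vanishes on $\partial D$ and at infinity, there is an open set
$U\Subset\Omega$ with $\max_{\bar U}(u_1-u_2)>\max_{\partial U}(u_1-u_2)$. For
small $\epsilon>0$, the function $u_1-u_2+\epsilon|x|^2$ then has a local maximum
at some $x_0\in U$. The function $\ell=\epsilon(|x|^2-|x-x_0|^2)$ is affine, and
$(u_1+\ell)-u_2$ has a strict local maximum at $x_0$. This contradicts the
comparison principle in a small ball about $x_0$.
\end{proof}

\end{document}
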